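\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\dc}{\delta_{\mathrm c}}
\newcommand{\db}{\delta_{\mathrm b}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Decay thresholds in cross-diffusion herding]{Sharp decay thresholds and
hidden oscillations in cross-diffusion herding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
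For the cross-diffusion herding model of J\"ungel, Kuehn and Trussardi, the
parameters for which exponential decay is known are separated by a gap from the
first bifurcation point. We show that this gap can be closed in many cases, but
not always. All constant states are linearly stable when a certain planar curve
lies in a certain wedge. Using a nonlocal entropy, we prove that all weak
solutions decay exponentially whenever an ellipse fits between the curve and the
wedge. We obtain the exact decay threshold for vanishing cross diffusion, for
affine sources, and for the logistic model outside an explicit weakly damped
regime. For general sources, we find the optimal bound on the Lipschitz constant
for moderate cross diffusion and its optimal order for large cross diffusion.
Finally, we construct time-periodic solutions of the weakly damped logistic model
for parameters at which all steady states are constant and linearly stable.
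\end{abstract}

\keywords{Information herding, cross diffusion, nonlocal entropy, exponential
decay, resonance, time-periodic solutions.}
\subjclass[2020]{35K57, 35B40, 35B10, 35Q91}

\maketitle

\section{Introduction}

We are interested in the large-time behaviour of the system
\begin{align}
 \pa_t u &= \diver(\na u-g(u)\na v), \label{eq1}\\
 \pa_t v &= \diver(\delta\na u+\kappa\na v)+f(u)-\alpha v \label{eq2}
\end{align}
in a bounded domain $\Omega\subset\R^d$, with the boundary and initial conditions
\begin{equation}\label{bic}
 (\na u-g(u)\na v)\cdot\nu=(\delta\na u+\kappa\na v)\cdot\nu=0
 \ \text{ on }\pa\Omega,\qquad (u,v)(0)=(u^0,v^0).
\end{equation}
J\"ungel, Kuehn and Trussardi \cite{JKT} studied it as a model for information
herding, in which $u\in[0,1]$ is a density of individuals and $v$ is an influence
function. The mobility $g$ vanishes at $0$ and $1$, and the cross-diffusion
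parameter $\delta$ may have either sign. Their main example is
$f(s)=g(s)=s(1-s)$, which we call the \emph{logistic model}.

Let $\gamma=\max g$, let $c_L$ be the Lipschitz constant of $f$, and let $\mu_1$
be the first positive Neumann eigenvalue of $-\Delta$. Global weak solutions are
constructed in \cite{JKT} for $\delta>\delta^*:=-\kappa/\gamma$. By
\cite[Theorem 2]{JKT}, they converge exponentially to a constant state if $\Omega$
is convex, $\delta\ne0$, and a smallness condition holds. As we check in Section
\ref{sec.res1}, that condition requires
\begin{equation}\label{old}
 \gamma^2c_L^2<2\alpha\mu_1(\kappa+\gamma\delta).
\end{equation}
On the other hand, by \cite[Theorem 3]{JKT}, the first mode bifurcates from the
constant state of density $s$ at
\[
 \db(s)=-\frac{\kappa}{g(s)}+\frac1{\mu_1}\Big(f'(s)-\frac{\alpha}{g(s)}\Big).
\]
Like \cite[Theorem 2]{JKT}, our results concern initial data of every mass. The
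relevant critical value is therefore
\[
 \dc:=\max\Big\{\delta^*,\ \sup_{0<s<1}\db(s)\Big\}.
\]
The authors of \cite{JKT} point out the gap between their decay regime and the
bifurcation points. They conjecture that $\delta=0$ can be included, and they ask
whether the breakdown of their condition as $\alpha\to0$ can be avoided. The best
conceivable result would be a positive answer to the following question.
\begin{itemize}
\item[(Q)] \emph{Do all solutions decay exponentially whenever $\delta>\dc$?}
\end{itemize}
Informally, our findings are these.
\begin{itemize}
\item[(M1)] Exponential decay holds under a geometric condition that strengthens
$\delta>\dc$. It holds for every weak solution and on every Lipschitz domain
(Theorem \ref{thm.decay}).
\item[(M2)] The answer to (Q) is yes if $\delta=0$, and also if $f$ is affine. For
the logistic model it is yes for all $\delta\le0$, and for all $\delta$ if
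$\alpha+\kappa\mu_1\ge2^{-9/2}$ (Theorem \ref{thm.sharp}).
\item[(M3)] For $-0.82\kappa\le\gamma\delta\le4.82\kappa$, the smallness condition
can be replaced by the optimal one,
$\gamma c_L<\alpha+\mu_1(\kappa+\gamma\delta)$. For large $\delta$, the optimal
order is $c_L\sim\sqrt\delta$. The decay threshold stays bounded as $\alpha\to0$
(Theorems \ref{thm.lip} and \ref{thm.per}).
\item[(M4)] In general the answer to (Q) is no, even for the logistic model in a
smooth convex planar domain. The obstruction is a time-periodic solution, and it
occurs for arbitrarily large values of $\delta\mu_1$, while $\dc\mu_1\le1$
(Theorem \ref{thm.per}).
\end{itemize}

Let us comment on related work. For $\delta=0$ and linear $f$, the system is the
volume-filling chemotaxis model of \cite{HP}. It then has a free energy, and its
convergence to equilibrium is studied in \cite{JZ}; see \cite{Zh} for a recent
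decay result. The entropy of \cite{JKT} is modelled on \cite{HJ}. Entropies of the
same kind give decay for a multispecies volume-filling system under a smallness
condition of the form \eqref{old} \cite{GJZ}, and general cross-diffusion systems
without sources are treated in \cite{GJ}. We do not know of an earlier improvement
of \cite[Theorem 2]{JKT} itself.

Several of our ingredients have precedents. The variable $v+\delta u/\kappa$ is
used in \cite{JLW}. Our entropy contains a norm that interpolates between the
$L^2$ norm in \cite{HJ,JKT} and the Dirichlet integral used for chemorepulsion in
\cite{CLM}, and its density is chosen by a case of Finsler's lemma \cite{Fi}.
Pointwise matrix inequalities involving $\mu_1$ appear for semilinear systems in
\cite{Ar}. Question (Q) resembles Kalman's conjecture in control theory, which
also fails because of periodic orbits; see \cite{Ku}. The mechanism behind (M4) is
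known in wave theory as explosive resonance \cite{Cr}.

Section \ref{sec.res} contains the precise statements. The decay results are
proved in Section \ref{sec.ent} and the obstructions to decay are constructed in
Section \ref{sec.obs}. Section \ref{sec.out} lists what remains open.\medskip

{\small\textbf{Notation:} $\|\cdot\|$ is the $L^2$ norm, $\overline w$ is the
spatial mean of $w$, and $w^*$ is the complex conjugate of a complex-valued $w$.
The Neumann eigenvalues of $-\Delta$ are $0=\mu_0<\mu_1\le\mu_2\le\cdots$, with
orthonormal eigenfunctions $e_n$. We set $K:=\alpha+\kappa\mu_1$.}

\section{Main Results}\label{sec.res}

\subsection{Entropy Method}\label{sec.res1}

The following hypotheses are in force throughout.
\begin{itemize}
\item[(H1)] $\Omega\subset\R^d$ ($d\ge1$) is a bounded connected Lipschitz domain,
$\kappa>0$, and $\alpha\ge0$.
\item[(H2)] $f:[0,1]\to\R$ is Lipschitz continuous with constant $c_L$.
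\item[(H3)] $g:[0,1]\to\R$ is Lipschitz continuous, $g>0$ on $(0,1)$, and
$g(0)=g(1)=0$.
\end{itemize}
A \emph{weak solution} is a pair
$u,v\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$, for all $T>0$, with
$0\le u\le1$, which satisfies \eqref{eq1}--\eqref{bic} when tested with
$H^1(\Omega)$ functions. This is the class provided by \cite[Theorem 1]{JKT}. We
do not assume an entropy inequality.

We say that \emph{global exponential decay} holds if there are $C,\chi>0$ such
that every weak solution satisfies
\begin{equation}\label{decay}
 \|u(t)-\overline{u^0}\|+\|v(t)-\overline v(t)\|\le
 Ce^{-\chi t}\big(\|u^0-\overline{u^0}\|+\|v^0-\overline{v^0}\|\big),\qquad t\ge0.
\end{equation}
If $\alpha>0$, the equation
$\overline v\,'+\alpha\overline v=\overline{f(u)}$ then shows that $(u,v)$
converges in $L^2$ to the constant state
$(\overline{u^0},f(\overline{u^0})/\alpha)$, at every exponential rate below
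$\min\{\alpha,\chi\}$. For concave $g$, the relative entropy of \cite{JKT} is
bounded by a mass-dependent multiple of the squared $L^2$ distance, so it decays
too. In contrast to \cite{JKT}, we do not give a formula for the rate.

We encode the nonlinearities in the compact set
\[
 \Gamma:=\text{closure of }
 \big\{\big(g(s),g(s)f'(s)\big):\ 0<s<1,\ f'(s)\text{ exists}\big\}\subset\R^2,
\]
which contains the origin. The supremum defining $\dc$ is taken over the same
values of $s$. The parameters enter through two affine functions of
$(\xi,\eta)\in\R^2$ and the wedge on which they are positive:
\[
 D:=\kappa+\delta\xi,\qquad E:=\alpha+\mu_1D-\eta,\qquad
 \cS_\delta:=\{D>0,\ E>0\}.
\]
At $(\xi,\eta)=(g(s),g(s)f'(s))$ we have $E=\mu_1g(s)(\delta-\db(s))$, and $E=K>0$
at the origin. Hence
\[
 \delta>\dc\quad\text{if and only if}\quad\Gamma\subset\cS_\delta .
\]
On the mode $e_n$, $n\ge1$, the linearization at a constant state has negative
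trace and determinant $\mu_n(E+(\mu_n-\mu_1)D)$. So for $\delta>\dc$ and
$\alpha>0$, all constant states are linearly stable under mass-preserving
perturbations.

\begin{theorem}[Exponential decay]\label{thm.decay}
Let $\delta>\dc$. Global exponential decay holds if one of the following
conditions is satisfied.
\begin{itemize}
\item[(a)] There is a closed convex region $\mathcal E$, bounded by an ellipse or
a parabola, such that $\Gamma\subset\mathcal E\subset\cS_\delta$.
\item[(b)] $\kappa':=\kappa-\gamma\delta/\kappa>0$, and
$(\sqrt\kappa-\sqrt{\kappa'})^2E<4(\alpha+\mu_1\kappa')D$ on $\Gamma$.
\end{itemize}
\end{theorem}

Condition (b) is only a lower bound on $gf'$, of order $-\delta^{-2}$ for small
$|\delta|$. Often one of the two conditions is automatic.

\begin{theorem}[Exact threshold]\label{thm.sharp}
In each of the following cases, $\delta>\dc$ implies global exponential decay.
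\begin{itemize}
\item[(i)] $\delta=0$.
\item[(ii)] $f$ is nondecreasing and $0\le\gamma\delta<8\kappa^2/9$.
\item[(iii)] $f$ is affine.
\item[(iv)] $f,g\in C^2([0,1])$, $g$ attains its maximum only at $s_0$,
$g''(s_0)<0$, and $\alpha\ge\alpha_0$, where $\alpha_0$ depends only on $f$ and
$g$. In this case $\dc=\delta^*$.
\item[(v)] $f(s)=g(s)=s(1-s)$, and either $\delta\mu_1\le2^{-3/2}$ or
$K\ge2^{-9/2}$.
\end{itemize}
\end{theorem}

By Proposition \ref{prop.steady} below, decay always fails for
$\delta^*<\delta<\dc$ if $\alpha>0$, and for $\delta<\delta^*$ the system is not
parabolic where $g=\gamma$. Case (i) confirms the conjecture of \cite{JKT} on
$\delta=0$, under the optimal condition $\sup gf'<K$. Case (iv) shows that the
value $\delta^*$, obtained in \cite{JKT} in the limit $\alpha\to\infty$, is
reached for finite $\alpha$.

The next result uses no information on $f$ other than $c_L$.

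\begin{theorem}[Lipschitz sources]\label{thm.lip}
Let $\delta>\delta^*$. Each of the following conditions implies global
exponential decay:
\begin{align}
 \gamma c_L&<\alpha+\mu_1(\kappa+\gamma\delta)\quad\text{and}\quad
 2-2\sqrt2<\gamma\delta/\kappa<2+2\sqrt2, \label{L1}\\
 \gamma^2c_L^2&<4\alpha\mu_1(\kappa+\gamma\delta), \label{L2}\\
 \gamma c_L^2&<4(\alpha+\kappa\mu_1)\mu_1\delta. \label{L3}
\end{align}
\end{theorem}

The bound on $c_L$ in \eqref{L1} is optimal on every domain: if the reverse
inequality holds, then $\delta<\dc$ for $f(s)=c_Ls$. By \eqref{L3}, estimate
\eqref{decay} holds for $\delta>\gamma c_L^2/(4\kappa\mu_1^2)$ and all
$\alpha\ge0$.

We compare this with the condition
$\delta_0\eps_1(\delta)>\gamma c_L^2c_S/\alpha$ of \cite[Theorem 2]{JKT}. Here
$c_S$ is the constant of a convex Sobolev inequality, and linearizing that
inequality in the direction $e_1$ gives $c_S\ge1/(2\mu_1)$. For $\delta>0$ one has
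$\delta_0=\delta$ and $\eps_1\le1$. For $\delta<0$ one has
$\delta_0=\kappa/\gamma$ and
$\eps_1\le\frac12-\frac18(1-\gamma\delta/\kappa)^2\le1+\gamma\delta/\kappa$. In
both cases $\gamma\delta_0\eps_1\le\kappa+\gamma\delta$, and \eqref{old} follows.
Thus \eqref{L2} alone covers the whole parameter range of \cite{JKT}. As an
example, take the logistic model with $\kappa=1$, $\alpha=0.2$, $\Omega=(0,20)$,
which is studied numerically in \cite{JKT}. Condition \eqref{old} forces
$\delta>21$, whereas Theorem \ref{thm.sharp}(v) gives decay for all
$\delta>\dc=\delta^*=-4$.

All three theorems follow from the entropy
\begin{equation}\label{H}
 H(u,v)=\int_\Omega\Theta(u)\dd x+\frac12\sum_{n\ge1}
 \frac{q\mu_n}{q+\mu_n-\mu_1}\Big(\int_\Omega(v+\rho u)e_n\dd x\Big)^2 .
\end{equation}
With these weights, the production of each mode is a convex combination of two
expressions whose form does not depend on $n$. This yields a lower bound that is
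local in $x$. The value $\Theta''(s)$ can then be chosen separately for each $s$.

\subsection{Steady and Periodic States}

For steady states, $\dc$ is always the exact threshold.

\begin{proposition}[Steady states]\label{prop.steady}
Let $\alpha>0$. If $\delta>\dc$, every stationary weak solution is constant. If
$\delta^*<\delta<\dc$, there is a nonconstant one.
\end{proposition}

For the evolution problem this is not so. Observe that $\dc\le c_L/\mu_1$.

\begin{theorem}[Periodic solutions]\label{thm.per}
Let $g(s)=s(1-s)$ and $\kappa>0$.
\begin{itemize}
\item[(a)] Let $f=g$. For every $N\ge1$ there are a smooth convex domain
$\Omega\subset\R^2$, $\alpha>0$ and $\delta>N/\mu_1\ge\dc$ such that
\eqref{eq1}--\eqref{bic} has a nonstationary time-periodic solution with $0<u<1$.
\item[(b)] There is a smooth convex domain $\Omega\subset\R^3$ with the following
property. For every $\alpha>0$ there is $C>0$ such that, for every sufficiently
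large $\delta$, such a solution exists for some nonnegative $f\in C^1([0,1])$ with
$c_L\le C\sqrt\delta$.
\end{itemize}
\end{theorem}

These examples satisfy the standing hypotheses of \cite{JKT}. Part (b) shows that
\eqref{L3} is optimal as $\delta\to\infty$ up to a constant factor, although
$c_L\le\mu_1\delta$ suffices for linear stability. The idea of the proof is that
for large $\delta$ the system is a weakly damped dispersive equation. If two modes
are in $1{:}2$ resonance, the quadratic parts of $f$ and $g$ can together amplify
both of them, and this balances the damping at amplitude $\delta^{-1/2}$.

\section{Entropy Method -- Proofs}\label{sec.ent}

\subsection{The nonlocal entropy}

For $p,q>0$ let
\[
 \cC:=\big\{(Z,J,X)\in\R^3:\ Z>0,\ (X-pZ-qJ)^2<4pqZJ\big\}.
\]
Equivalently, $Z,J>0$ and
$(\sqrt{pZ}-\sqrt{qJ})^2<X<(\sqrt{pZ}+\sqrt{qJ})^2$. This cone is convex because
$\sqrt{ZJ}$ is concave.

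\begin{lemma}\label{lem.main}
Suppose that there are $p,q>0$ and $\rho\in\R$ such that, for all
$(\xi,\eta)\in\Gamma$,
\begin{equation}\label{cone}
 (1+\rho\xi,\,D,\,E)\in\cC\quad\text{and}\quad
 \big(1,\,\kappa-\rho\xi,\,\alpha+\mu_1(\kappa-\rho\xi)\big)\in\cC .
\end{equation}
Then global exponential decay holds.
\end{lemma}

If $\rho=0$, the second condition is the first one at the origin, so it can be
dropped.

\begin{proof}
Let $\Sigma$ be the closure of the set of pairs $(g(s),f'(s))$. Where $f$ is not
differentiable, define $f'(s)$ as the upper limit of $f'$ at $s$. Then $f'$ is a
Borel function, $(g(s),f'(s))\in\Sigma$ for all $s\in[0,1]$, and
$\na f(u)=f'(u)\na u$ a.e.

\emph{Step 1: Choice of $\Theta$.} For $(\xi,\sigma)\in\Sigma$ and
$(a,b)\in\R^2$ put
\begin{equation}\label{forms}
 Z=\rho a+b,\qquad J=\delta a+\kappa b+\rho(a-\xi b),\qquad
 X=\mu_1J+\alpha b-\sigma a,
\end{equation}
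\[
 Q(a,b)=qZJ-\frac1{4p}(X-pZ-qJ)^2 .
\]
The two triples in \eqref{cone}, with $\eta=\xi\sigma$, are the values of
$(Z,J,X)$ at $(a,b)=(\xi,1)$ and $(a,b)=(0,1)$. Thus $Q(\xi,1)>0$ and $Q(0,1)>0$.

We claim that $Q(a,b)+\theta a(a-\xi b)$ is positive definite for some
$\theta\in\R$. If $\xi=0$, any large $\theta$ works. If $\xi>0$, the form
$a(a-\xi b)$ has zero diagonal and a nonzero off-diagonal entry in the basis
$(\xi,1)$, $(0,1)$, and we choose $\theta$ to cancel the off-diagonal entry of
$Q$. At $(a,b)=(1,-\rho)$ we have $Z=0$ and so $Q\le0$. Therefore
$\theta(1+\rho\xi)>0$, which means $\theta>0$.

Positive definiteness is an open condition and $\Sigma$ is compact. Hence there
are $c_0>0$ and a Borel function $\theta$ on $[0,1]$, with finitely many values,
all positive, such that
\begin{equation}\label{posdef}
 Q(a,b)+\theta(s)a(a-g(s)b)\ge c_0(a^2+b^2)
 \quad\text{when }(\xi,\sigma)=(g(s),f'(s)).
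\end{equation}
Let $(u,v)$ be a weak solution. The mean $m=\overline u$ is conserved. Define
$\Theta$ by $\Theta''=\theta$ and $\Theta(m)=\Theta'(m)=0$. Since $\Theta'$ is
Lipschitz continuous, $\Theta'(u)$ is an admissible test function, and
\begin{equation}\label{dTheta}
 -\frac{\mathrm d}{\mathrm dt}\int_\Omega\Theta(u)\dd x
 =\int_\Omega\theta(u)\na u\cdot(\na u-g(u)\na v)\dd x .
\end{equation}

\emph{Step 2: The nonlocal part.} From now on, $Z,J,X$ denote the vector fields
given by \eqref{forms} with $(a,b,\xi,\sigma)=(\na u,\na v,g(u),f'(u))$. They are
square integrable on $(0,T)\times\Omega$. With $z=v+\rho u$ we have
\[
 Z=\na z,\qquad \pa_tz=\diver J-(\alpha v-f(u)),\qquad
 \na(\alpha v-f(u))=X-\mu_1J,
\]
where the second equation holds weakly with zero flux. The fields
$\mu_n^{-1/2}\na e_n$, $n\ge1$, form an orthonormal basis of the space of
gradients in $L^2(\Omega;\R^d)$. Let $Z_n,J_n,X_n$ be the coefficients of $Z,J,X$
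with respect to them. Testing the equation for $z$ with $\sqrt{\mu_n}e_n$ gives
\[
 Z_n'=-X_n-(\mu_n-\mu_1)J_n .
\]
Let $t_n=q/(q+\mu_n-\mu_1)\in(0,1]$, so that $t_n(\mu_n-\mu_1)=q(1-t_n)$. For real
$x,y$ we have $t_nxy\ge\min\{0,xy\}\ge-(y-px)^2/(4p)$. Therefore
\[
 -\frac{\mathrm d}{\mathrm dt}\frac{t_nZ_n^2}{2}=qZ_nJ_n+t_nZ_n(X_n-qJ_n)
 \ge qZ_nJ_n-\frac1{4p}(X_n-pZ_n-qJ_n)^2 .
\]
We integrate in time and sum over $n$. Since $Z$ is a gradient,
$\sum Z_nJ_n=\int_\Omega Z\cdot J\dd x$. For the last term we use Bessel's
inequality. In time-integrated form, the result is
\begin{equation}\label{dz}
 -\frac{\mathrm d}{\mathrm dt}\,\frac12\sum_{n\ge1}t_nZ_n^2
 \ge\sum_{i=1}^d\int_\Omega Q(\pa_iu,\pa_iv)\dd x .
\end{equation}

\emph{Step 3: Conclusion.} Adding \eqref{dTheta} and \eqref{dz} and using
\eqref{posdef}, we find that the entropy \eqref{H} satisfies
\[
 H(t)+c_0\int_s^t\big(\|\na u\|^2+\|\na v\|^2\big)\dd t'\le H(s),
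 \qquad 0\le s\le t.
\]
The weights $t_n\mu_n$ lie between $\mu_1$ and $q$. So $H$ is equivalent to
$\|u-m\|^2+\|v-\overline v\|^2$, with constants independent of the solution. The
Poincar\'e inequality and Gronwall's lemma give \eqref{decay}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.decay}}

Assume (b), and take $\rho=\delta/\kappa$ and $p=q\kappa$. Then
$p(1+\rho\xi)=qD$, and the first condition in \eqref{cone} reads $0<E<4qD$. By
convexity, the second one need only be checked for $\xi=0$ and $\xi=\gamma$. For
$\xi=0$ it is the first condition at the origin. For $\xi=\gamma$ it reads
\[
 q(\sqrt\kappa-\sqrt{\kappa'})^2<\alpha+\mu_1\kappa'
 <q(\sqrt\kappa+\sqrt{\kappa'})^2 .
\]
By (b) and compactness, all these inequalities hold if $q$ is slightly smaller
than $(\alpha+\mu_1\kappa')/(\sqrt\kappa-\sqrt{\kappa'})^2$, or sufficiently large
if $\delta=0$. Lemma \ref{lem.main} applies.

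Now assume (a). We may suppose that $\delta\ne0$, since otherwise (b) holds. We
first reduce to an ellipse with $\Gamma$ in its interior. If $\mathcal E$ is an
ellipse, we enlarge it slightly. Otherwise $\mathcal E=\{x_2\ge x_1^2\}$ in
suitable affine coordinates. An affine function that is positive on this set
attains its minimum there, so $\{x_2\ge x_1^2-\eps\}\subset\cS_\delta$ for some
$\eps>0$. We then use the ellipse $\{x_2\ge x_1^2+\eps'x_2^2-\eps\}$ with small
$\eps'>0$.

Choose new affine coordinates $x$ in which $\mathcal E$ is the closed unit disc,
and set
\[
 P(x)=\begin{pmatrix}1+x_1&x_2\\x_2&1-x_1\end{pmatrix}.
\]
This matrix is positive definite for $|x|<1$. An affine function
$l_0+l_1x_1+l_2x_2$ that is positive on the closed disc equals
$\operatorname{tr}(SP(x))$, with the positive definite matrix
$S=\frac12l_0P(l_1/l_0,l_2/l_0)$. Write $S=aa^\top+bb^\top$ with $a,b\in\R^2$, and
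put $w=a+ib\in\mathbb C^2$. Then the function equals $|w|_x^2$, where $|\cdot|_x$
is the Hermitian norm defined by $P(x)$. In this way we write
\[
 1=|w_0|_x^2,\qquad D=|w_1|_x^2,\qquad E=|w_2|_x^2 .
\]
No two of the functions $1,D,E$ are proportional, so no two of these vectors are
parallel. Hence $w_2=c_0w_0+c_1w_1$ with complex numbers $c_0,c_1\ne0$. Put
$p=|c_0|^2$ and $q=|c_1|^2$. The strict Cauchy--Schwarz inequality gives
$|E-p-qD|<2\sqrt{pqD}$ for $|x|<1$. This is \eqref{cone} with $\rho=0$.\qed

\subsection{Proof of Theorem \ref{thm.lip}}

The set $\Gamma$ lies in the triangle with vertices $(0,0)$ and
$(\gamma,\pm\gamma c_L)$. By Lemma \ref{lem.main} with $\rho=0$ and convexity, it
suffices to have $(1,D,E)\in\cC$ at the vertices. For $p=\alpha$ and $q=\mu_1$
this condition is $\eta^2<4\alpha\mu_1D$, which follows from \eqref{L2}.

Assume \eqref{L1}. Put $D_*=\kappa+\gamma\delta$, $E_*=\alpha+\mu_1D_*$,
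$x=\sqrt{\kappa/D_*}$ and $q=p/D_*$. At $(\gamma,\pm\gamma c_L)$ we need
$0<E_*\mp\gamma c_L<4p$, which holds if $2p\ge E_*$. At the origin we need
$p(1-x)^2<K<p(1+x)^2$. A suitable $p$ exists as soon as $E_*(1-x)^2<2K$. Now
$E_*\le K\max\{1,x^{-2}\}$, and the restriction on $\delta$ says that
$\max\{x,1/x\}<1+\sqrt2$. Hence
\[
 E_*(1-x)^2\le K\big(\max\{x,1/x\}-1\big)^2<2K .
\]

Finally, \eqref{L3} implies
\begin{equation}\label{parab}
 \sup g(f')^2<M<4K\mu_1\delta\quad\text{for some }M.
\end{equation}
Under \eqref{parab}, $\Gamma$ lies in the parabolic region $\{\eta^2\le M\xi\}$.
There $D\ge\kappa$ and $E\ge K+\mu_1\delta\xi-\sqrt{M\xi}>0$. So Theorem
\ref{thm.decay}(a) applies.\qed

\subsection{Proof of Theorem \ref{thm.sharp}}

In case (i), condition (b) of Theorem \ref{thm.decay} is trivial. In case (ii) we
have $E/D\le K/\kappa$ on $\Gamma$ and $x:=\sqrt{\kappa'/\kappa}\in(\frac13,1]$.
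Then (b) follows from
\[
 (\sqrt\kappa-\sqrt{\kappa'})^2E/D\le(1-x)^2K<4x^2K\le4(\alpha+\mu_1\kappa').
\]
In the other cases we verify (a). In case (iii), $\Gamma$ is a compact segment in
the open set $\cS_\delta$, and a thin ellipse around it will do. In case (iv),
Taylor's theorem gives $g\,(f'-f'(s_0))^2\le M(\gamma-g)$ for some $M>0$. So
$\Gamma$ lies in the ellipse
\[
 (\eta-f'(s_0)\xi)^2\le M\xi(\gamma-\xi).
\]
Let $\alpha_0$ be the maximum of $\eta$ on this ellipse. For $\alpha\ge\alpha_0$
and $\delta>\delta^*$, the ellipse lies in $\cS_\delta$.

It remains to treat (v). If $\delta\mu_1>2^{-3/2}$ and $K\ge2^{-9/2}$, then
$4K\mu_1\delta>\frac1{16}=\max g(f')^2$, and \eqref{parab} holds. So let
$\delta\mu_1\le2^{-3/2}$, and define $r\in(0,2^{-1/2}]$ by
$\delta\mu_1=(3r^2-1)/(2r)$. With $y=1-2s\in[-1,1]$, the curve $\Gamma$ is given
by $4\xi=1-y^2$, $\eta=y\xi$. The affine function
\[
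 \Psi:=(1-r^2)^2-4(1-3r^2)\xi-8r\eta
\]
equals $(y-r)^2(1+r^2+2ry)$ on $\Gamma$. The difference $E-\Psi/(8r)$ is constant,
and evaluation at $y=r$ shows that it is positive. Thus $E>0$ wherever
$\Psi\ge0$. We use parabolic regions of the form
\[
 \mathcal E=\{(\Psi-p-q\zeta)^2\le4pq\zeta\}\subset\{\zeta\ge0,\ \Psi\ge0\},
 \qquad p,q>0,
\]
where $\zeta=1-4\xi$ if $\delta<0$ and $\zeta=4\xi$ if $\delta\ge0$. Since
$\delta>-4\kappa$, we have $D>0$ wherever $\zeta\ge0$. So
$\mathcal E\subset\cS_\delta$, and we only have to arrange that
$\Gamma\subset\mathcal E$.

If $\delta<0$, take $p=r^2(1+r^2)$ and $q=1+r^2$. On $\Gamma$ we have $\zeta=y^2$
and $\Psi-p-q\zeta=2ry(y^2-2ry-1)$. So we need $|y^2-2ry-1|\le1+r^2$. This holds
because $y^2-2ry-1$ lies between $-1-r^2$ and $2r$.

If $\delta\ge0$, take $p=(1-r^2)^2$ and $q=1-r^2$. On $\Gamma$ we have
$\zeta=1-y^2$ and $\Psi-p-q\zeta=-2(1-y^2)(1-2r^2+ry)$. So we need
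\[
 (1-y^2)(1-2r^2+ry)^2\le(1-r^2)^3 .
\]
Since $1-2r^2\ge0$, it suffices to consider $0<y<1$. There the left-hand side is
log-concave and has a critical point at $y=r$, where equality holds.\qed

\section{Steady and Periodic States -- Proofs}\label{sec.obs}

\subsection{Proof of Proposition \ref{prop.steady}}

Let $\delta>\dc$, let $(u,v)$ be stationary, and put $j=\na u-g(u)\na v$. Testing
\eqref{eq1} with $\int_0^u(g(s)+\eps)^{-1}\dd s-v$ gives
\[
 \int_\Omega\frac{|j|^2}{g(u)+\eps}\dd x
 =\int_\Omega\frac{\eps}{g(u)+\eps}\,j\cdot\na v\dd x .
\]
The right-hand side tends to zero with $\eps$, since $j=0$ a.e.\ on $\{g(u)=0\}$.
Hence $j=0$. The function $w=\delta u+\kappa v$ solves the Neumann problem
$-\Delta w=F:=f(u)-\alpha v$. Moreover $\na w=D\na v$ and
$\na F=(\mu_1D-E)\na v$, with $D,E$ evaluated at $(g(u),g(u)f'(u))\in\Gamma$. The
inequality
\[
 \mu_1\|\na w\|^2\le\|F\|^2=\int_\Omega\na w\cdot\na F\dd x
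\]
therefore becomes $\int_\Omega DE|\na v|^2\dd x\le0$. So $v$ and $u$ are constant.

Now let $\delta^*<\delta<\dc$, and pick a point $m$ of differentiability of $f$
with $\delta<\db(m)$. Put $h(s)=\int_m^s\mathrm dr/g(r)$ and
$\Phi(s)=\delta s+\kappa h(s)$. By (H3) and $\Phi'=(\kappa+\delta g)/g$, the map
$\Phi:(0,1)\to\R$ is a bijection whose inverse is $C^1$ and Lipschitz continuous.
The function $k=(f-\alpha h)\circ\Phi^{-1}$ is Lipschitz continuous and satisfies
$k(w)=-\alpha w/\kappa+O(1)$. Hence the functional
\[
 I(w)=\int_\Omega\Big(\frac12|\na w|^2-\int_0^wk(r)\dd r\Big)\dd x
\]
is coercive on $\{w\in H^1(\Omega):\overline w=\Phi(m)\}$ and has a minimizer $w$
there. The inequality $\delta<\db(m)$ means that $k'(\Phi(m))>\mu_1$. So
$I(\Phi(m)+\eps e_1)<I(\Phi(m))$ for small $\eps\neq0$, and $w$ is not constant.
It solves the Neumann problem $-\Delta w=k(w)-c$ for some $c\in\R$. Then
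$u=\Phi^{-1}(w)$, $v=h(u)+c/\alpha$ is a nonconstant stationary weak
solution.\qed

\subsection{A resonant system}

In this subsection, $\Omega\subset\R^d$ is smooth and $d\le3$. Let
$\Pi w=w-\overline w$, and let $A$ be the operator $-\Delta$ with Neumann
conditions on $L^2_0=\Pi L^2(\Omega)$. If $\Omega$ is axisymmetric, we may
restrict $A$ and all function spaces to axisymmetric functions, and nothing below
changes. We assume:
\begin{itemize}
\item[(R)] $A$ has simple eigenvalues $\lambda_1,\lambda_2$ (not necessarily the
lowest ones) with $2\le\lambda_2/\lambda_1<4$ and real normalized eigenfunctions
$\phi_1,\phi_2$. Set
\[
 \beta=\frac{\lambda_2^2-4\lambda_1^2}{4\lambda_1-\lambda_2},\quad
 \omega_\lambda=\sqrt{\lambda(\lambda+\beta)},\quad\omega=\omega_{\lambda_1},
 \quad T=\int_\Omega\phi_1^2\phi_2\dd x,
\]
so that $\omega_{\lambda_2}=2\omega$. No eigenvalue $\lambda$ satisfies
$\omega_\lambda\in\{3\omega,4\omega\}$, and the numbers $\lambda_1$,
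$1/\lambda_1$, $1/|T|$, $\|\phi_1\|_{L^\infty}$, $\|\phi_2\|_{L^\infty}$ are at
most $M$.
\end{itemize}
With $\ell=3\lambda_1/4$ and $b\in\R$, we consider the system
\begin{equation}\label{S}
\begin{aligned}
 \pa_tU&=AV-\eps AU+\eps\diver\big((U+\eps bU^2)\na V\big),\\
 \pa_tV&=-(A+\beta)U-\eps(\kappa A+\alpha)V-\eps\ell\,\Pi U^2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem.res}
There is $\beta_0=\beta_0(\kappa,\alpha,M)>0$ with the following property. If
{\rm(R)} holds with $\beta\le\beta_0$, then \eqref{S} has a nonstationary
time-periodic solution for all sufficiently small $\eps>0$. These solutions are
bounded in $L^\infty$ uniformly in $\eps$.
\end{lemma}

\begin{proof}
Constants in $O(\beta)$ depend only on $\kappa,\alpha,M$. All other constants may
also depend on $\Omega$ and $b$, but not on $\eps$.

\emph{Step 1: Reformulation.} We seek $W=(U,V)$ as a function of
$\tau=(\omega+\eps\sigma)t\in\T=\R/2\pi\mathbb Z$, with $\sigma\in\R$ unknown. Let
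\[
 \cX=\big(H^2(\T;L^2_0)\cap H^1(\T;D(A))\big)^2,\quad
 \cY=H^1(\T;L_0^2)^2,\quad\cZ=H^1(\T;H^1(\Omega))^2 .
\]
The embedding $\cX\subset\cZ$ is compact, as one sees from the Fourier expansion.
Since $d\le3$, the space $H^1(\T;H^2(\Omega))$ is an algebra embedded in
$L^\infty$, and
\[
 N_\eps(W)=\big(\diver((U+\eps bU^2)\na V),\,-\ell\,\Pi U^2\big)
\]
is a continuous polynomial map $\cX\to\cY$. System \eqref{S} reads
\[
 \cL_\eps W=\eps\big(N_\eps(W)-\sigma\pa_\tau W\big),\qquad
 \cL_\eps=\begin{pmatrix}\omega\pa_\tau+\eps A&-A\\
 A+\beta&\omega\pa_\tau+\eps(\kappa A+\alpha)\end{pmatrix}.
\]
On a mode $e^{in\tau}\phi$ with $A\phi=\lambda\phi$, the operator $\cL_\eps$ is a
matrix with determinant
\[
 \omega_\lambda^2-n^2\omega^2+\eps^2\lambda(\kappa\lambda+\alpha)
 +i\eps n\omega\big((1+\kappa)\lambda+\alpha\big).
\]
For $0<\eps\le1$ its modulus is at least $c\eps(|n|+\lambda)^2$. To see this, use
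the real part if $|n|/\lambda$ is small or large, and the imaginary part
otherwise. Hence $G_\eps:=\eps\cL_\eps^{-1}:\cY\to\cX$ is bounded uniformly in
$\eps$.

As $\eps\to0$, $G_\eps$ converges on each mode to a limit $G_0$. Consequently
$G_\eps\to G_0$ strongly, and $G_\eps F_\eps\rightharpoonup G_0F$ in $\cX$
whenever $F_\eps\rightharpoonup F$ in $\cY$. To describe $G_0$, let $P$ be the
orthogonal projection onto the modes with $n\omega=\omega_\lambda$ (so $n>0$), and
put
\[
 R=(1+\beta A^{-1})^{1/2},\qquad\Lambda=(1+\kappa)A+\alpha .
\]
Inverting the matrix shows that $W=G_0F$ if and only if
\begin{equation}\label{G0}
 U=w+w^*,\qquad V=iR(w-w^*),\qquad\Lambda w=P(F_1-iR^{-1}F_2).
\end{equation}
In particular $\cL_0G_0=0$. We have to find zeros of
\[
 \mathcal F_\eps(W,\sigma):=W-G_\eps\big(N_\eps(W)-\sigma\pa_\tau W\big).
\]
To fix the phase, we restrict $W$ to the hyperplane $\cX_0\subset\cX$ on which the
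coefficient of $e^{i\tau}\phi_1$ in $U$ is real.

\emph{Step 2: The limit equation.} If $\cL_0W=0$, then
$\Delta V=-\omega\pa_\tau U$ and $\Delta U=\omega\pa_\tau V+\beta U$. Therefore
\begin{align*}
 \diver(U\na V)&=\tfrac12\big(\Delta(UV)+U\Delta V-V\Delta U\big)\\
 &=\tfrac12(\Delta-\beta)(UV)-\tfrac14\omega\pa_\tau(U^2+V^2).
\end{align*}
The product $UV$ satisfies the Neumann condition, and $\omega\pa_\tau=iAR$ on the
range of $P$. By \eqref{G0}, the equation $\mathcal F_0(W,\sigma)=0$ is thus
equivalent to $w=Pw$ and
\begin{equation}\label{red}
 \Lambda w+2\sigma\pa_\tau w=\cQ(w):=
 i\ell R^{-1}P(U^2)-\tfrac12AR^2P(UV)-\tfrac i4ARP(U^2+V^2),
\end{equation}
with $U,V$ as in \eqref{G0}. We have $R=1+O(\beta)$ in operator norm on $L_0^2$.
If $R$ is replaced by $1$ everywhere, while $P$ is kept, then
$UV=i(w^2-w^{*2})$ and $U^2+V^2=4|w|^2$. Since $P(w^{*2})=0$, the map $\cQ$ then
becomes
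\begin{equation}\label{Q0}
 \cQ^0(w)=i\big(\ell-\tfrac12A\big)P\big(w^2+2|w|^2\big).
\end{equation}

Insert $w=z_1e^{i\tau}\phi_1+z_2e^{2i\tau}\phi_2$. The quadratic terms have
frequencies $|n|\le4$, so by (R) equation \eqref{red} reduces to
\begin{equation}\label{amp}
 (\Lambda_1+2i\sigma)z_1=ik_1Tz_1^*z_2,\qquad
 (\Lambda_2+4i\sigma)z_2=-ik_2Tz_1^2 .
\end{equation}
Here $\Lambda_j=(1+\kappa)\lambda_j+\alpha$, and $k_1,k_2$ are real by
\eqref{red}. From \eqref{Q0} and $\lambda_2=2\lambda_1+O(\beta)$ we get
\[
 k_1=2\ell-\lambda_1+O(\beta)=\tfrac12\lambda_1+O(\beta),\qquad
 k_2=\tfrac12\lambda_2-\ell+O(\beta)=\tfrac14\lambda_1+O(\beta).
\]
So $k_1,k_2>0$ for small $\beta$, which is the purpose of our choice of $\ell$.
For real $z_1\ne0$, elimination of $z_2$ leaves
\begin{equation}\label{amp2}
 (\Lambda_1+2i\sigma)(\Lambda_2+4i\sigma)=k_1k_2T^2z_1^2 .
\end{equation}
This has the solution $\sigma=0$,
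$z_1=(\Lambda_1\Lambda_2/(k_1k_2T^2))^{1/2}$. Denote the corresponding functions
by $w_0$ and $W_0=(U_0,V_0)$. They are smooth, and their amplitudes $z_1,z_2$ are
bounded in terms of $\kappa,\alpha,M$.

\emph{Step 3: Nondegeneracy.} Let $B=N_0'(W_0)$ and define
$\cT_\eps:\cX_0\times\R\to\cX$ by
\[
 \cT_\eps(W,\sigma)=W-G_\eps(BW-\sigma\pa_\tau W_0).
\]
We claim that $\cT_0$ is injective if $\beta_0$ is small. An element of its kernel
solves the linearization of \eqref{red} at $(w_0,0)$. The range of $P$ contains no
frequency $3$ or $4$, and $W_0$ has frequencies $|n|\le2$. So the linearization
splits into one equation for $n\in\{1,2\}$ and one for $n\ge5$.

The first is the linearization of \eqref{amp}. The derivative of \eqref{amp2} with
respect to $z_1$ is real and nonzero, and the derivative with respect to $\sigma$
is imaginary and nonzero. So this equation has only the trivial solution.

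The second is $\Lambda h=\cQ'(w_0)h$, where $h=Ph$ has frequencies $n\ge5$. On
these modes $\lambda\ge5\lambda_1$, because $\omega_\lambda/\lambda$ is
nonincreasing in $\lambda$. Thus $\frac13A\le\frac12A-\ell\le\frac12A$ there. We
apply $(\frac12A-\ell)^{-1}$, after which all operators on the right-hand side are
bounded in $L^2(\T\times\Omega)$. Comparing with \eqref{Q0} and using
$P(w_0h^*)=0$, we obtain
\[
 \big(\tfrac12A-\ell\big)^{-1}\Lambda h=-2iP(U_0h)+h_1,\qquad
 \|h_1\|=O(\beta)\|h\| .
\]
Take the real part of the scalar product with $h$. The term containing $U_0$ drops
out since $U_0$ is real. We get $2\|h\|^2\le O(\beta)\|h\|^2$, and so $h=0$. This
proves the claim and fixes $\beta_0$.

\emph{Step 4: A uniform estimate.} The operator $B$ is of second order, so
$G_\eps B$ is not compact. We show that nevertheless, for small $\eps>0$,
\begin{equation}\label{apriori}
 \|W\|_\cX\le C\big(\|W-sG_\eps BW\|_\cX+\|W\|_\cZ\big),\qquad
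 W\in\cX,\ s\in[0,1].
\end{equation}
Let $B_1W=(\diver(U_0\na V),0)$. Then $B-B_1$ is bounded from $\cZ$ to $\cY$.
Suppose first that $W=G_\eps(sB_1W+F)$ with $F\in\cY$. With
$\tilde AV=-\diver((1-\eps sU_0)\na V)$, this means
\[
 \omega\pa_\tau U+\eps AU-\tilde AV=\eps F_1,\qquad
 \omega\pa_\tau V+(A+\beta)U+\eps(\kappa A+\alpha)V=\eps F_2 .
\]
Multiply these equations by $(A+\beta)U$ and $\tilde AV$, respectively, add them,
and integrate over $\T\times\Omega$. The terms without a factor $\eps$ cancel.
Division by $\eps$ leaves
\begin{align*}
 \langle AU,(A+\beta)U\rangle+\langle(\kappa A+\alpha)V,\tilde AV\rangle
 &=\langle F_1,(A+\beta)U\rangle+\langle F_2,\tilde AV\rangle\\
 &\quad-\frac{s\omega}2\langle\pa_\tau U_0,|\na V|^2\rangle .
\end{align*}
Since $\|\tilde AV-AV\|\le C\eps\|AV\|$, we infer that
$\|AW\|\le C(\|F\|+\|\na V\|)$ for small $\eps$. The same argument applies to
$\pa_\tau W$, with $F$ replaced by $\pa_\tau F+s(\diver(\pa_\tau U_0\na V),0)$.
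The two estimates give $\|AW\|_\cY\le C(\|F\|_\cY+\|W\|_\cZ)$. By the uniform
bound for $G_\eps$,
\begin{equation}\label{apriori2}
 \|W\|_\cX\le C\|sB_1W+F\|_\cY\le C\big(\|F\|_\cY+\|W\|_\cZ\big).
\end{equation}
For general $W$, put $S=W-sG_\eps BW$. Then $W-S=G_\eps(sB_1(W-S)+F)$ with
$F=sB_1S+s(B-B_1)W$. Applying \eqref{apriori2} to $W-S$ yields \eqref{apriori}.

\emph{Step 5: Conclusion.} By \eqref{apriori} and the compactness of
$\cX\subset\cZ$, the operators $1-sG_\eps B$ have closed range and
finite-dimensional kernel. Their index does not depend on $s$
\cite[Section IV.5]{Ka}, so it is zero. Hence $\cT_\eps$ is a Fredholm operator of
index zero for small $\eps>0$.

Suppose that $\cT_{\eps_k}(W_k,\sigma_k)\to0$ for some $\eps_k\to0$ and some
$(W_k,\sigma_k)$ of norm one, $k\ge1$. By Step 1, every weak limit point lies in
the kernel of $\cT_0$, so it vanishes by Step 3. Thus $\sigma_k\to0$ and
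$\|W_k\|_\cZ\to0$. Now \eqref{apriori} gives $\|W_k\|_\cX\to0$, a contradiction.
Therefore $\cT_\eps$ is invertible for small $\eps>0$, with a uniformly bounded
inverse.

We have $\mathcal F_\eps(W_0,0)\to\mathcal F_0(W_0,0)=0$ in $\cX$ and
$\mathcal F_\eps'(W_0,0)=\cT_\eps+O(\eps)$. The second derivatives of
$\mathcal F_\eps$ are bounded near $(W_0,0)$, uniformly in $\eps$. So for small
$\eps$, the map $\mathrm{id}-\cT_\eps^{-1}\mathcal F_\eps$ is a contraction of a
fixed small ball around $(W_0,0)$ into itself. Its fixed points solve \eqref{S}
and converge to $(W_0,0)$ as $\eps\to0$. Since $z_1\ne0$, they are not stationary.
\end{proof}

\begin{lemma}\label{lem.dom}
There is $M>0$ such that {\rm(R)} holds
\begin{itemize}
\item[(a)] with arbitrarily small $\beta>0$, on smooth convex domains in $\R^2$
with $\mu_1\ge\frac12$;
\item[(b)] with $\beta=0$, for axisymmetric functions on a smooth convex
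axisymmetric domain in $\R^3$.
\end{itemize}
\end{lemma}

\begin{proof}
We first recall why corners can be rounded. Let smooth convex domains $\Omega_k$
converge to a convex domain $\Omega$ in the Hausdorff metric. After dilations by
factors tending to one, $\Omega_k\subset\Omega$. Restriction of trial functions
gives $\limsup_k\mu_n(\Omega_k)\le\mu_n(\Omega)$. On a smooth convex domain,
$\|\na^2\phi\|\le\|\Delta\phi\|$ under Neumann conditions \cite[Section 3.1]{Gr}.
So the $n$th normalized eigenfunctions are bounded in $H^2(\Omega_k)$, and in
$L^\infty(\Omega_k)$ by the uniform cone condition. Extended by zero, they
converge along subsequences in $L^3(\Omega)$ to orthonormal Neumann eigenfunctions
of $\Omega$. Consequently $\mu_n(\Omega_k)\to\mu_n(\Omega)$, and the
eigenfunctions of simple eigenvalues converge up to sign. The same argument works
for axisymmetric functions.

(a) The rectangle $(0,\pi)\times(0,\pi/\sqrt{1-a})$, with small $a>0$, has the
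eigenvalues $\lambda=k^2+(1-a)l^2$, where $k,l\ge0$ are integers. Take
$\lambda_1=2-a$ and $\lambda_2=4$. Then $\beta=4a+O(a^2)$ and
$\omega=2+a+O(a^2)$. For bounded $(k,l)\ne(0,0)$,
\[
 \omega_\lambda=k^2+l^2+(2-l^2)a+O(a^2).
\]
For small $a$ and $1\le n\le4$, the relation $\omega_\lambda=n\omega$ thus forces
$k^2+l^2=2n$ and $2-l^2=n$. The only solutions are $(k,l,n)=(1,1,1)$ and
$(2,0,2)$. The eigenfunctions are multiples of $\cos x_1\cos(\sqrt{1-a}\,x_2)$ and
$\cos2x_1$, so $|T|$ stays away from zero as $a\to0$. For each fixed $a$, these
properties persist under a sufficiently fine smooth convex approximation. The
$L^\infty$ bounds are uniform, since all these domains are close to a square.

(b) Let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_1$. From
$j_1\approx3.8317$, $j_2\approx7.0156$, $j_3\approx10.1735$, $j_4\approx13.3237$
we get
\[
 3.3<j_2^2/j_1^2<3.4,\qquad7.01<j_3^2/j_1^2<7.1,\qquad j_4^2/j_1^2>12 .
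\]
The cylinder of radius $1$ and height $\pi/j_1$ has the axisymmetric eigenvalues
$k^2j_1^2$ and $j_i^2+k^2j_1^2$, $k\ge0$. Hence $\lambda_1=2j_1^2$ and
$\lambda_2=4j_1^2$ are simple, while $6j_1^2$ and $8j_1^2$ are not eigenvalues.
The eigenfunctions are multiples of $J_0(j_1|x'|)\cos(j_1x_3)$ and
$\cos(2j_1x_3)$, where $x'=(x_1,x_2)$, so $T\ne0$. Stretching the axis by a factor
$c$ changes the ratio $\lambda_2/\lambda_1$ to $4/(1+c^2)$, which crosses $2$ at
$c=1$. Take a sufficiently fine smooth convex axisymmetric approximation. By the
intermediate value theorem, a small stretch makes the ratio exactly $2$, and the
other properties persist.
\end{proof}

\subsection{Proof of Theorem \ref{thm.per}}

Let $y\in(0,1)$, $m=(1+y)/2$ and $g_0=g(m)=(1-y^2)/4$, so that
$g(m+r)=g_0-yr-r^2$. Let $\alpha>0$, and let $(U,V)$ be the periodic solution of
Lemma \ref{lem.res} for $b=g_0/y^2$. Define
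\[
 \delta=\frac1{g_0\eps^2},\qquad u(t)=m+\frac{\eps g_0}{y}U(t/\eps),\qquad
 v(t)=\overline v(t)+\frac1yV(t/\eps).
\]
Then $0<u<1$ for small $\eps$, and $g(u)=g_0(1-\eps U-\eps^2bU^2)$. Suppose that,
on the range of $u$,
\begin{equation}\label{f}
 f(m+r)=f(m)-\delta\Big(\beta r+\frac{\ell y}{g_0}r^2\Big).
\end{equation}
Then $\eps y\,\Pi f(u)=-\beta U-\eps\ell\,\Pi U^2$. Let $\overline v$ be the
periodic solution of $\overline v\,'+\alpha\overline v=\overline{f(u)}$.
Substitution into \eqref{S} shows that $(u,v)$ is a nonstationary time-periodic
solution of \eqref{eq1}--\eqref{bic}.

(a) Take $\alpha=1$ and a domain $\Omega_0$ from Lemma \ref{lem.dom}(a) with
$0<\beta\le\beta_0$. Choose $y\in(0,1)$ such that $\beta=4\ell y^2/(1-y^2)$, and
put $L^2=\delta\ell y/g_0$. Then $L^2y=\delta\beta$, so $f=L^2g$ satisfies
\eqref{f}. The rescaled pair $(u,v)(t/L^2,x/L)$ solves the problem in
$\Omega=L\Omega_0$ with $f=g$, damping $L^{-2}$, and the same $\kappa$ and
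$\delta$. Moreover,
\[
 \delta\mu_1(\Omega)=\frac{\delta\mu_1(\Omega_0)}{L^2}\ge\frac{1-y^2}{8\ell y}.
\]
Since $y\to0$ as $\beta\to0$, this exceeds $N$ if $\beta$ was chosen small enough.

(b) Take the domain from Lemma \ref{lem.dom}(b) and $y=\frac12$. Every large
$\delta$ corresponds to a small $\eps$, and $|u-m|\le C_1\delta^{-1/2}$ with $C_1$
independent of $\delta$. Define $f$ by \eqref{f} for $|r|\le C_1\delta^{-1/2}$,
continue it affinely to a $C^1$ function, and choose $f(m)$ so large that
$f\ge0$. Since $\beta=0$, we have $c_L\le2C_1\ell yg_0^{-1}\sqrt\delta$.\qed

\section{Outlook}\label{sec.out}

The gap observed in \cite{JKT} has two causes. One is the choice of the entropy,
and in the cases of Theorem \ref{thm.sharp} it is the only one. The other is the
presence of periodic solutions, which no analysis of steady states can detect and
which rule out decay whatever entropy is used.

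Some questions remain open. Our counterexamples need large positive $\delta$ and
$d\ge2$. We do not know whether (Q) has a positive answer for all $f$ and $g$ when
$\delta<0$, or when $d=1$. In particular, we have not determined the optimal bound
on $c_L$ for $\delta$ close to $\delta^*$. For the logistic model, we do not claim
that the value $2^{-9/2}$ is optimal, and we have not treated the endpoint
$\delta=\dc$. Finally, it would be interesting to find the decay threshold for a
prescribed mass, and to follow the periodic solutions to large amplitude by
numerical continuation.

\end{document}
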